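\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of stability for color-biased Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Rong and Xu proved that if an $r$-edge-colored graph on $n$ vertices has minimum degree at least $\frac n2+6r^2m$ and all its Hamilton cycles have color-bias less than $m$, then it is close to one of the extremal constructions of Freschi, Hyde, Lada and Treglown. We give a short, self-contained proof. After a few vertices are deleted, the color of each edge, viewed as a unit vector, is the average of two integer vectors attached to its ends. Reducing this identity modulo $2$ yields the extremal constructions, and summing it along one Hamilton cycle yields the sizes of their parts. The proof also gives slightly more: minimum degree $\frac n2+5rm$ suffices, and a single set of fewer than $100rm$ vertices meets all exceptional edges.
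\end{abstract}

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, a graph on $n\ge3$ vertices with minimum degree at least $\frac n2$ has a \emph{Hamilton cycle}, that is, a cycle through all of its vertices. The discrepancy version of this theorem asks when an edge-colored graph must have a Hamilton cycle on which the colors are far from equally represented. For work on this question and its analogue for hypergraphs, see~\cite{BCJP,BCL,BCHM,FHLT,GKM,Sun}. This paper concerns the structure of the graphs in which no such cycle exists.

Let $G$ be an $n$-vertex graph with an edge-coloring $\chi:E(G)\to[r]$. For disjoint vertex sets $A$ and $B$, the edges between them form the bipartite graph $G[A,B]$. Following~\cite{CRX}, we call a subgraph \emph{$s$-nearly empty} if all its matchings have fewer than $s$ edges, and \emph{$(s,k)$-nearly monochromatic} if its edges of colors other than $k$ form an $s$-nearly empty graph. Prescribed part sizes that are not integers may be rounded up or down in any way that keeps their sum equal to $n$. The \emph{color-bias} of a Hamilton cycle $H$ is
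\[
d_\chi(H)=\max_{i\in[r]}\Bigl|\,|\chi^{-1}(i)\cap E(H)|-\frac nr\,\Bigr|.
\]

Balogh, Csaba, Jing and Pluh\'ar~\cite{BCJP} found the minimum degree that forces linear color-bias when $r=2$. The threshold for general $r$ was found independently by Freschi, Hyde, Lada and Treglown~\cite{FHLT} and by Gishboliner, Krivelevich and Michaeli~\cite{GKM}. We quote the version in~\cite{FHLT} for context only.

\begin{theorem}[\cite{FHLT}]\label{thm:threshold}
Let $r\ge2$ and $m\ge1$ be integers. Every $r$-edge-colored $n$-vertex graph with minimum degree at least $\frac{(r+1)n}{2r}+6r^2m$ has a Hamilton cycle with at least $\frac nr+m$ edges of one color.
\end{theorem}

The leading term cannot be lowered, because of two constructions from~\cite{FHLT}. When their part sizes are integers, both have minimum degree $\frac{(r+1)n}{2r}$ and all their Hamilton cycles have color-bias $0$.

\paragraph{Construction I, for every $r\ge2$:} Choose a color $k$ and parts $V_1,\dots,V_r$ with $|V_k|=\frac{(r+1)n}{2r}$ and $|V_i|=\frac n{2r}$ for $i\ne k$. For each $i\in[r]$, including $i=k$, the edges of color $i$ are all the pairs with one end in $V_k$ and the other in $V_i$.

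\paragraph{Construction II, for $r=3$:} Take parts $V_1,V_2,V_3$ of size $\frac n3$. Whenever $\{i,j,k\}=[3]$, the edges of color $k$ are all the pairs with one end in $V_i$ and the other in $V_j$.

\medskip
The first step towards stability was taken by Chen, Cheng and Yan~\cite{CCY}. At minimum degree $\frac{(r+1)n}{2r}$, they showed that the absence of biased Hamilton cycles forces a nearly monochromatic set of $\frac{(r+1)n}{2r}$ vertices. Chen, Rong and Xu~\cite{CRX} then recovered the whole structure, and did so just above Dirac's threshold. The following statement combines their Theorem~1.2, for $r\ne3$, and their Theorem~1.3, for $r=3$.

\begin{theorem}[\cite{CRX}]\label{thm:CRX}
Let $r\ge2$ and $m\ge1$ be integers, and put $s=100r^2m$. Let $G$ be an $n$-vertex graph with $\delta(G)\ge\frac n2+6r^2m$ and an edge-coloring $\chi:E(G)\to[r]$ such that $d_\chi(H)<m$ for all Hamilton cycles $H$. Then $V(G)$ has a partition $V_1,\dots,V_r$ of one of the following kinds.
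\begin{enumerate}
\item[\textup{(1)}] For some color $k$, we have $|V_k|=\frac{(r+1)n}{2r}$ and $|V_i|=\frac n{2r}$ for all $i\ne k$, and
\begin{itemize}
\item $G[V_k]$ is $(s,k)$-nearly monochromatic;
\item $G[V_i,V_k]$ is $(s,i)$-nearly monochromatic for all $i\ne k$;
\item $G-V_k$ is $s$-nearly empty.
\end{itemize}
\item[\textup{(2)}] We have $r=3$ and $|V_1|=|V_2|=|V_3|=\frac n3$, and whenever $\{i,j,k\}=[3]$,
\begin{itemize}
\item $G[V_i]$ is $s$-nearly empty;
\item $G[V_i,V_j]$ is $(s,k)$-nearly monochromatic.
\end{itemize}
\end{enumerate}
\end{theorem}

The statements in~\cite{CRX} also assume that $n$ is large and that $m$ is bounded in terms of $n$; we need neither assumption. Whether (1) and (2) exclude each other for $r=3$ is discussed in Remark~\ref{rem:exclusive}. Our purpose is to give a simpler proof of Theorem~\ref{thm:CRX}. With no extra work, it gives the following stronger form.

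\begin{theorem}\label{thm:main}
Let $r\ge2$ and $m\ge1$ be integers. Let $G$ be an $n$-vertex graph with $\delta(G)\ge\frac n2+5rm$ and an edge-coloring $\chi:E(G)\to[r]$ such that $d_\chi(H)<m$ for all Hamilton cycles $H$. Then there are a set $Y$ of fewer than $100rm$ vertices and a copy $\Gamma$ of Construction~I, or of Construction~II if $r=3$, on the vertex set $V(G)$, such that every edge of $G-Y$ is an edge of $\Gamma$ of the same color.
\end{theorem}

\section{The proofs}

Let $G$ and $\chi$ be as in Theorem~\ref{thm:main}. We may assume that $n\ge100rm$, since otherwise $Y=V(G)$ works. Our only tool is P\'osa's extension of Dirac's theorem. For completeness we include its standard proof, which follows Ore's argument~\cite{Ore}.

\begin{lemma}[\cite{Posa}]\label{lem:posa}
Let $F$ be a graph on $N\ge3$ vertices, and let $L\subseteq F$ be a union of vertex-disjoint paths with $q\ge0$ edges in total. If $\delta(F)\ge\frac{N+q}2$, then some Hamilton cycle of $F$ contains $L$.
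\end{lemma}

\begin{proof}
Take an edge-maximal counterexample $F$ for the given $L$. It is not complete, so by maximality it has a Hamilton path $x_1\dots x_N$ containing $L$. At least $d(x_1)+d(x_N)-(N-1)>q$ indices $i$ satisfy $x_1x_{i+1},\,x_ix_N\in E(F)$, and for one of them $x_ix_{i+1}\notin E(L)$. Then $x_1\dots x_ix_Nx_{N-1}\dots x_{i+1}x_1$ is a Hamilton cycle containing $L$, a contradiction.
\end{proof}

\subsection{Overview of the argument}

We first delete a few vertices so that the effect on the color counts of inserting a vertex $v$ into a cycle no longer depends on where $v$ is inserted (Proposition~\ref{prop:removal}). This step is not new. The insertion switch comes from~\cite{BCJP,FHLT}, the coordinates of our cost vector are the quantities $\mathrm{Net}_c$ of~\cite{FHLT}, and deleting a maximal family of disjoint switches is the first step of~\cite{CRX}. We only add that the two triangles of a switch may share an edge, which saves a separate argument for overlapping triangles.

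The simplification lies in what follows. The proof in~\cite{CRX} lists the admissible colorings of a bowtie, sorts the vertices into three families of types, works out which types can be adjacent, and estimates the part sizes separately for each construction. We replace all of this by the single identity~\eqref{eq:potential}. Its parity determines the structure (Proposition~\ref{prop:structure}), and its sum along a Hamilton cycle determines the part sizes.

Writing edge weights as sums of vertex weights is a classical way to describe the weightings of a complete graph in which all Hamilton cycles weigh the same~\cite{GLS,JKMW}. Vertex weights are also derived from the absence of switches in a hypergraph argument of Sun~\cite[Lemma~3.4]{Sun}. Encoding colors as unit vectors is standard; see for example~\cite{HST}.

\subsection{Switchers and their removal}

Let $e_1,\dots,e_r$ be the standard basis of $\mathbb Z^r$, and let $\one$ be their sum. Give each edge the weight $w(uv)=e_{\chi(uv)}$. The total weight $w(H)$ of a cycle $H$ then lists its color counts.

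\begin{defn}
If $vxy$ is a triangle, the \emph{cost} of inserting $v$ into the edge $xy$ is
\[
c(v,xy)=w(vx)+w(vy)-w(xy).
\]
For a color $k$, a \emph{$k$-switcher} consists of a vertex $v$ and two edges $f,g$ inside $N(v)$, possibly with a common end, such that the $k$th coordinate of $c(v,f)-c(v,g)$ is positive. It has at most five vertices.
\end{defn}

\begin{prop}\label{prop:removal}
There is a set $X$ of fewer than $10rm$ vertices such that, for each vertex $v$ of $G-X$, the cost $c(v,xy)$ is the same for all triangles $vxy$ of $G-X$.
\end{prop}

\begin{proof}
Fix a color $k$, and suppose that there are $2m$ vertex-disjoint $k$-switchers $(v_i,f_i,g_i)$. The graph $G-\{v_1,\dots,v_{2m}\}$ has $N=n-2m$ vertices and minimum degree at least $\frac n2+m=\frac{N+4m}2$. The $4m$ edges $f_i,g_i$ form vertex-disjoint paths in it, so by Lemma~\ref{lem:posa} it has a Hamilton cycle containing all of them. Inserting every $v_i$ into $f_i$ gives one Hamilton cycle of $G$, and inserting every $v_i$ into $g_i$ gives another. The first has at least $2m$ more edges of color $k$ than the second. This is impossible, since both have color-bias less than $m$.

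Thus a maximal family of vertex-disjoint $k$-switchers covers fewer than $10m$ vertices. Choose one such family for each color, and let $X$ be the set of all vertices they cover. Then $G-X$ has no $k$-switcher for any $k$, as required.
\end{proof}

\subsection{Structure of the graph without switchers}

Fix such a set $X$ and put $G'=G-X$. Also fix a Hamilton cycle $H$ of $G$, which exists by Lemma~\ref{lem:posa}. At most $2|X|<20rm$ edges of $H$ lie outside $G'$.

\begin{prop}\label{prop:structure}
There is a map $\varphi:V(G')\to[r]$ for which one of the following holds.
\begin{enumerate}
\item[\textup{(1)}] For some color $k$, every edge $uv$ of $G'$ satisfies $e_{\varphi(u)}+e_{\varphi(v)}=e_k+w(uv)$.
\item[\textup{(2)}] We have $r=3$, and every edge $uv$ of $G'$ satisfies $e_{\varphi(u)}+e_{\varphi(v)}=\one-w(uv)$.
\end{enumerate}
\end{prop}

\begin{proof}
Any two vertices have at least $2\delta(G)-n\ge10rm>|X|$ common neighbors in $G$. Hence $G'$ is connected, and each of its vertices and edges lies in a triangle of $G'$. Let $p(v)\in\mathbb Z^r$ be the common value of $c(v,xy)$ over the triangles $vxy$ of $G'$. For an edge $uv$ of $G'$, choose a triangle $uvx$ of $G'$. Then
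\begin{equation}\label{eq:potential}
p(u)+p(v)=c(u,vx)+c(v,ux)=2w(uv).
\end{equation}
Since $G'$ is connected, all the vectors $p(v)$ are congruent modulo $2$. But modulo $2$, the vector $p(v)$ is the total weight of any triangle of $G'$ through $v$. Therefore the set $S$ of colors that occur an odd number of times on a triangle is the same for all triangles of $G'$. Clearly $|S|$ is $1$ or $3$.

Suppose that $S=\{k\}$. Then each triangle of $G'$ has colors $k,i,i$ for some $i$, possibly equal to $k$, so the cost at each of its vertices is $2e_i-e_k$ or $e_k=2e_k-e_k$. We can thus write $p(v)=2e_{\varphi(v)}-e_k$ for every $v$, and \eqref{eq:potential} becomes (1).

Suppose that $|S|=3$. Then each triangle of $G'$ uses each color of $S$ once, so no other color appears in $G'$. If $r\ge4$, then $H$ has more than $(r-3)(\frac nr-m)\ge\frac n4-rm>20rm$ edges with colors outside $S$, a contradiction. So $r=3$, and $p(v)=\one-2e_{\varphi(v)}$, where $\varphi(v)$ is the color opposite $v$ in a triangle of $G'$. Now \eqref{eq:potential} becomes (2).
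\end{proof}

\subsection{Completing the proofs of Theorems~\ref{thm:CRX} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend $\varphi$ arbitrarily to $X$, and put $V_i=\varphi^{-1}(i)$. Identity (1) of Proposition~\ref{prop:structure} says that one end of $uv$ lies in $V_k$ and the other in $V_{\chi(uv)}$. Identity (2) says that $\varphi(u)$, $\varphi(v)$ and $\chi(uv)$ are distinct. These are the rules that define Constructions~I and~II, so it only remains to correct the part sizes.

Write the identity that holds as
\[
e_{\varphi(u)}+e_{\varphi(v)}=a+\sigma w(uv),\qquad\text{where } (a,\sigma)=(e_k,1)\text{ or }(\one,-1),
\]
and put
\[
z=(|V_1|,\dots,|V_r|),\qquad t=\frac n2\Bigl(a+\frac\sigma r\one\Bigr).
\]
In both cases, $t$ is precisely the vector of part sizes of the corresponding construction. Sum the identity over the edges of $H$. The left sides add up to $2z$, and the right sides to $na+\sigma w(H)$. The identity fails on fewer than $20rm$ of these edges, each time by at most $6$ in the $\ell_1$-norm. Hence
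\[
2\|z-t\|_1\le\bigl\|2z-na-\sigma w(H)\bigr\|_1+\Bigl\|w(H)-\frac nr\one\Bigr\|_1<120rm+rm.
\]
Rounding $t$ changes it by less than $r$ in this norm, so $z$ is at distance less than $62rm$ from the prescribed sizes. We can therefore reach those sizes by moving fewer than $31rm$ vertices from parts that are too large to parts that are too small. Let $\Gamma$ be the construction on the new parts, and let $Y$ consist of $X$ and the moved vertices. Then $|Y|<41rm$, and every edge of $G-Y$ is an edge of $\Gamma$ of the same color.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CRX}]
Since $6r^2m\ge5rm$, Theorem~\ref{thm:main} applies. Take the parts of $\Gamma$. Every edge of $G$ that is absent from $\Gamma$, or has a different color there, meets $Y$. So a matching of such edges has size at most $|Y|<100rm\le s$.
\end{proof}

\begin{remark}\label{rem:exclusive}
For $r=3$, the statement in~\cite{CRX} says that \emph{exactly} one of the two alternatives in Theorem~\ref{thm:CRX} occurs. This requires $m$ to be small. For instance, Construction~II with $n=324m$ has minimum degree $\frac n2+54m$, and it satisfies both alternatives trivially because $s>n$.

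The alternatives do exclude each other when $n\ge120s$. Suppose that both hold. Together they impose ten matching conditions. Delete the vertices of a maximal matching of offending edges for each condition. This removes at most $20(s-1)$ vertices and leaves no offending edge. Some vertex in a small part of (1) survives, and it retains more than $\frac n3+1$ edges, all of one color. By (2), the other ends of these edges lie in a single part of size at most $\lceil\frac n3\rceil$, a contradiction.
\end{remark}

\section{Concluding remarks}

The derivation of \eqref{eq:potential} does not use the fact that the weights are unit vectors. Suppose that an $n$-vertex graph with minimum degree at least $\frac{n+3}2$ has real edge weights $w$, and that all its Hamilton cycles have the same weight. The argument of Proposition~\ref{prop:removal}, applied to a single switcher, shows that the cost of inserting a vertex $v$ has only one value $p(v)$. Hence $w(uv)=\frac12(p(u)+p(v))$ on every edge, just as for complete graphs~\cite{GLS,JKMW}. From this point of view, the two extremal constructions are the two ways in which such averages can all be unit vectors, and Construction~II is confined to $r=3$ because a triangle has three edges.

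We have not optimized the constants in Theorem~\ref{thm:main}. Chen, Rong and Xu~\cite{CRX} also ask what happens when the minimum degree is only $\frac n2+o(m)$. Our argument does not address this range, since the deletion of $X$ may then disconnect the graph.

\end{document}
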